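\documentclass[prl,twocolumn]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Optimal growth of resonance magneto-resistance in multi-barrier
structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The largest tunnel magneto-resistance (TMR) compatible with a given
resistance-area product $RA$ is studied in the coherent one-band model.
For any planar structure with $n$ free ferromagnetic layers it is proved
that $1+\mathrm{TMR}\le(1+RA/r_0)^{2n}$, where $r_0$ is explicit and does
not depend on the number or shape of the barriers. A stack of $2n$
ferromagnetic quantum wells attains the exponent $2n$, without fine tuning
of the well thickness and also in the presence of wide terraces. A double
barrier enclosing a spin-valve is limited to
$\mathrm{TMR}\lesssim RA\ln RA$, while three barriers give
$\mathrm{TMR}\propto(RA)^2$. For the band parameters and total insulator
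thickness at which about 2000\% was predicted for the double barrier, the
leading-order formula gives $8\times10^{9}$\%.
\end{abstract}

\maketitle

Magnetic tunnel junctions used in memories and read heads must combine a
large tunnel magneto-resistance (TMR) with a small resistance-area product
$RA$. Resonant tunnelling has long been considered as a way to obtain both
\cite{Zhang}. Vedyayev et al.\ \cite{Vedyayev} predicted a very large TMR
for two ferromagnetic quantum wells of particular thicknesses between three
barriers, and coherent tunnelling through two such wells has since been
observed \cite{Tao}. Ryzhanova et al.\ \cite{Ryzhanova} enclosed a metallic
spin-valve between two barriers and calculated a TMR above 2000\% at sharply
defined layer thicknesses.

Later proposals use superlattices \cite{Chen}. Effective-mass calculations
give $5\times10^4$\% for band-pass structures \cite{Sharma} and up to
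$2\times10^6$\% for graded ones \cite{Chakraborti}. A first-principles study
of Fe/MgO superlattice electrodes finds a gain of three orders of magnitude
over Fe/MgO/Fe \cite{Lanzillo}. These works evaluate particular profiles.
They leave open how large the TMR can be at a given resistance, and which
structures come close to the limit.

Here we determine the optimal power law. With $n$ free (switchable) layers
of given thickness, the TMR cannot grow faster than $(RA)^{2n}$, and an
explicit structure has this growth. The structure combines two known ideas:
the coupled ferromagnetic wells of Refs.~\cite{Vedyayev,Lanzillo} and the
half-thickness outer barriers used as anti-reflection coatings in
Refs.~\cite{Pacher,Sharma}. The bound is similar in spirit to the Bode--Fano
limit \cite{Fano} and to density-of-states limits in optics \cite{Shim}. To
our knowledge, the bound and the proof that its exponent is attained are new.

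We use the collinear one-band model of Ref.~\cite{Ryzhanova}, with
$\hbar^2/2m=1$. An electron at the Fermi level with given spin and in-plane
wave vector $\kappa$ obeys
\begin{equation}
\widehat H\psi\equiv-\psi''+U(z)\psi=E\psi,\qquad E=-\kappa^2 .
\label{eq:H}
\end{equation}
In a ferromagnet (F), $U=-k_{1F}^2$ for majority spin and $U=-k_{2F}^2$ for
minority spin; we put $\Delta=k_{1F}^2-k_{2F}^2$. The parallel (P) and
antiparallel (AP) states differ by the reversal of $n$ free F layers, each
of thickness at most $a$. Elsewhere $U$ is the same in both states. It is
constant in each lead, and is otherwise an arbitrary piecewise continuous
function, which may depend on spin. Let $K\ge k_{1F}$ be the largest Fermi
wave number present, so that $U\ge-K^2$. The Landauer formula at zero
temperature gives
\begin{equation}
\begin{gathered}
RA=\frac{4\pi h}{e^2g_P},\qquad 1+\mathrm{TMR}=\frac{g_P}{g_{AP}},\\
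g=\sum_{\rm spin}\int_{-\infty}^0T(E)\,dE ,
\end{gathered}
\label{eq:g}
\end{equation}
where $T$ is the transmission probability.

Suppose both leads are open at the energy $E$. Let $u_R$ ($u_L$) be the
solution that is a purely outgoing wave of unit flux in the right (left)
lead. The scattering states of unit incident flux are $\sqrt T u_{R,L}$, so
their local density of states is
\begin{equation}
\rho(z,E)=\frac{T}{4\pi}\left(|u_L(z)|^2+|u_R(z)|^2\right).
\label{eq:rho}
\end{equation}
At other energies we set $\rho=T=0$. For $U\ge-K^2$ and $t>0$ the
Feynman--Kac formula \cite{Simon} gives
$\langle z|e^{-t\widehat H}|z\rangle\le e^{tK^2}/\sqrt{4\pi t}$. The left
side is at least $\int e^{-tE}\rho\,dE$. Choosing $t=1/(2K^2)$, we obtain
\begin{equation}
\int_{-\infty}^0\rho(z,E)\,dE\le\frac{\exp(1/2)}{\sqrt{2\pi}}\,K
<\frac{2K}{3}.
\label{eq:sum}
\end{equation}
Thus resonances can make the wave function large in a free layer only over a
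small range of $\kappa^2$.

We now compare the two magnetic states. Let $u$ be $u_R$ in the P state and
$\psi$ the corresponding solution in the AP state, and follow them from the
right lead to the left one. Write
\[
\psi=Au+Bu^*,\qquad \psi'=Au'+Bu^{*\prime}.
\]
Initially $A=1$ and $B=0$. The Wronskian of $u$ and $u^*$ has modulus 2, so
$A$ and $B$ are constant outside the free layers, and inside them
\begin{equation}
|A'|=|B'|=\tfrac12\Delta\,|u|\,|\psi| .
\label{eq:AB}
\end{equation}
Let $z_j$ be the point where we enter the $j$-th free layer, and put
$\chi=A(z_j)u+B(z_j)u^*$. Within this layer
\[
\psi(z)=\chi(z)\pm\Delta\int_{z_j}^z
\frac{\sin\tilde k(z-z')}{\tilde k}\,\chi(z')\,dz',
\]
where $\tilde k$ is the local wave number in the AP state. Since $E>-K^2$,
we have $\tilde k^2\ge-p^2$ with
\[
p^2=K^2-k_{2F}^2\ge\Delta .
\]
The kernel is therefore at most $\sinh(p|z-z'|)/p$ in modulus. Denote the
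$L^2$ norm over the layer by $\|\cdot\|_j$. Young's convolution inequality
gives
\[
\|\psi\|_j\le\Big[1+\frac{\Delta}{p^2}(\cosh pa-1)\Big]\|\chi\|_j
\le\cosh(pa)\,\|\chi\|_j .
\]
By Eq.~(\ref{eq:AB}) and the Schwarz inequality, crossing the layer
multiplies $|A|+|B|$ by at most $1+\Delta\cosh(pa)\|u\|_j^2$.

In the left lead, the incoming amplitudes of both $u$ and $u^*$ have moduli
at most $T_P^{-1/2}$, while that of $\psi$ has modulus $T_{AP}^{-1/2}$. Hence
\[
\sqrt{T_P/T_{AP}}\le\prod_{j=1}^n
\left[1+\Delta\cosh(pa)\,\|u_R\|_j^2\right].
\]
The same holds with $u_L$. We multiply the two inequalities and bound the
geometric mean of the $2n$ factors by their arithmetic mean. With
Eq.~(\ref{eq:rho}) this yields
\[
\begin{gathered}
T_P^{2n+1}\le T_{AP}\,(T_P+X)^{2n},\\
X=\frac{2\pi\Delta\cosh pa}{n}\int_{\rm free\ layers}\rho_P\,dz .
\end{gathered}
\]
Now take the root of order $2n+1$, integrate over $E$ and sum over spin.
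H\"older's inequality and Eq.~(\ref{eq:sum}) give
\begin{equation}
\begin{gathered}
g_P^{2n+1}\le g_{AP}\,(g_P+\Lambda)^{2n},\\
\Lambda=\frac{8\pi}{3}Ka\Delta\cosh pa .
\end{gathered}
\label{eq:holder}
\end{equation}
This is our first result. \emph{For every potential profile,}
\begin{equation}
\boxed{
\begin{gathered}
1+\mathrm{TMR}\le\left(1+\frac{RA}{r_0}\right)^{2n},\\
\frac1{r_0}=\frac{2e^2}{3h}\,Ka\Delta\cosh pa .
\end{gathered}}
\label{eq:bound}
\end{equation}
Barriers, spacers and pinned layers enter $r_0$ only through $K$.

The bound has two immediate extensions. For elastic transport at temperature
$\Theta$, the integral in Eq.~(\ref{eq:g}) runs over all $E$ and is weighted
by the Fermi function. That function is at most $e^{-tE}$ when
$t\le1/k_B\Theta$, so Eq.~(\ref{eq:bound}) is unchanged for
$k_B\Theta\le2K^2$.

Secondly, at $\Theta=0$ let the effective mass be $\mu(z)$ times its value in
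the free layers. Then $\psi''$ becomes $\mu(\psi'/\mu)'$ in
Eq.~(\ref{eq:H}), and norms and fluxes carry the weight $1/\mu$. A normalized
superposition $\phi$ of states with $E\le0$ has
$\int|\phi'|^2dz/\mu\le K^2$, so that
$|\phi(z)|^2\le(\int|\phi|^2\int|\phi'|^2)^{1/2}\le\mu_{\max}K$. The supremum
of $|\phi(z)|^2$ is the integrated local density of states. Hence
Eqs.~(\ref{eq:sum}) and (\ref{eq:bound}) hold with $\mu_{\max}$ in place of
$2/3$. This covers the barrier profiles of Refs.~\cite{Sharma,Chakraborti},
provided the free magnet is a layer of finite thickness and not a
semi-infinite contact.

We turn to specific structures, with fixed metallic layers and thick
barriers in which $U=q_0^2$. Below, $\lesssim$ means an inequality up to a
positive constant independent of $E$ and of the barrier thickness, and
$\asymp$ means such an inequality in both directions. In a barrier we use the
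growing and decaying amplitudes
\[
\alpha=\tfrac12(\psi+\psi'/q),\quad\beta=\tfrac12(\psi-\psi'/q),\quad
q=\sqrt{q_0^2-E}.
\]

The following consequence of Eq.~(\ref{eq:sum}) will be used twice. Suppose
that for all $E$ in a set $S\subset[-K^2,0]$ the solution $u_R$ has
$|\beta|^2\ge Y$ at the face of a metallic layer. The integral of $|u_R|^2$
over that layer is a positive definite form in $(\alpha,\beta)$, continuous
in $E$, so it is $\gtrsim Y$. Equations (\ref{eq:rho}) and (\ref{eq:sum})
then imply
\begin{equation}
\int_ST\,dE\lesssim1/Y ,
\label{eq:block}
\end{equation}
whatever resonances lie in $S$. The mirror statement holds for $u_L$.

Consider first two barriers of thicknesses $b_1\le b_2=b$ between metallic
leads, with any fixed metallic filling, such as the spin-valve of
Ref.~\cite{Ryzhanova}. A unit-flux wave with wave number $k_0$ has
$|\alpha|^2=|\beta|^2=(1+k_0^2/q^2)/4k_0\ge1/2q$. At the inner face of the
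second barrier we may therefore take $Y\asymp e^{2q_0b}$, which gives
$g_P\lesssim e^{-2q_0b}$. On the other hand, for $-1/b\le E\le0$ the transfer
matrix of the whole junction is $O(e^{2q_0b})$, so
$g_{AP}\gtrsim b^{-1}e^{-4q_0b}$. For large $b$ the double barrier thus obeys
\begin{equation}
1+\mathrm{TMR}\lesssim b\,e^{2q_0b}\lesssim
\frac{RA}{r_0}\ln\frac{RA}{r_0}.
\label{eq:double}
\end{equation}
Even for $n=1$, its exponent is at most half of that allowed by
Eq.~(\ref{eq:bound}).

To reach the full exponent, take $2n$ cells
\[
\mathrm{I}(b/2)\,/\,\mathrm{F}(a)\,/\,\mathrm{I}(b/2)
\]
in series, where I is the insulator. The inner barriers then have thickness
$b$ and the two outer ones $b/2$. The first $n$ F layers are pinned and the
last $n$ are free. The leads are nonmagnetic, with wave number
$k_0=\sqrt{k_F^2+E}$.

Put $\epsilon=e^{-qb}$, and let $k=\sqrt{k_{1,2F}^2+E}$ be the wave number in
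a given F layer. Matching at its two faces gives the transfer matrix of the
cell for $(\alpha,\beta)$:
\begin{equation}
M=\begin{pmatrix}f/\epsilon&-\eta\\ \eta&\epsilon\tilde f\end{pmatrix},
\qquad f\tilde f+\eta^2=1,
\label{eq:M}
\end{equation}
where
\begin{align*}
f,\tilde f&=\cos ka\pm\tfrac12\left(q/k-k/q\right)\sin ka,\\
\eta&=\tfrac12\left(q/k+k/q\right)\sin ka .
\end{align*}
The zeros of $f$ are the levels of an isolated well, and at these zeros
$\eta=\pm1$. There are none for $k^2\le0$. For $k>0$ we have
$f=\sin(ka+2\theta)/\sin2\theta$ with $\tan\theta=k/q$. The zeros are
therefore simple, with slope
\begin{equation}
|f'|=\left|\frac{df}{dE}\right|=\frac{(k^2+q^2)(a+2/q)}{4k^2q}.
\label{eq:slope}
\end{equation}

Let $W$ be the product of the cell matrices. For a transfer matrix $m$ acting
on $(\psi,\psi')$ one has
$4/T=(m_{11}+m_{22})^2+(k_0m_{12}-m_{21}/k_0)^2$. In our basis this reads
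\begin{multline}
\frac4T=(W_{11}+W_{22})^2\\
+\frac{\left[W_{21}-W_{12}-c\,(W_{11}-W_{22})\right]^2}{s^2},
\label{eq:T}
\end{multline}
with $s=2k_0q/(q^2+k_0^2)$ and $c=(q^2-k_0^2)/(q^2+k_0^2)$.

Let $E_l$ be the levels of both spins in $[-k_F^2,0]$, and mark quantities at
the highest level by a star. We make two assumptions.

(i) No majority level coincides with a minority level, and no level lies at
an end of the interval.

(ii) There is at least one level, and $q_*<4q_0/3$.

\noindent The first excludes accidental coincidences. The second only asks
for a level with $\kappa^2<7q_0^2/9$, and holds for every sufficiently thick
F layer.

In the P state, take the spin to which $E_*$ belongs. For
$|E-E_*|\le\epsilon_*$ all the matrices (\ref{eq:M}) are bounded, so
$T\gtrsim1$ by Eq.~(\ref{eq:T}). Therefore
\begin{equation}
g_P\gtrsim\epsilon_* .
\label{eq:low}
\end{equation}

In the AP state, surround each level by the window $|E-E_l|\le1/b$. Outside
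the windows $|f|\gtrsim1/b$ in every cell, so
$M=(f/\epsilon)[\mathrm{diag}(1,0)+O(b\epsilon)]$. The first term of
Eq.~(\ref{eq:T}) then gives $T\lesssim b^{4n}e^{-4nq_0b}$. This is
$o(\epsilon_*^{2n+1})$, because (ii) implies $(2n+1)q_*<4nq_0$.

Inside a window $\epsilon\asymp\epsilon_l\le\epsilon_*$. An electron is a
majority carrier in one half of the stack and a minority carrier in the
other. By (i), all $n$ cells of one half have $|f|\gtrsim1$; by reflection we
may take it to be the right half. For these cells
$M^{-1}=(f/\epsilon)[\mathrm{diag}(0,1)+O(\epsilon)]$. At the right lead
$u_R$ has $|\alpha|=|\beta|\asymp1$, so at the centre of the stack it has
$|\beta|\gtrsim\epsilon^{-n}$. After another half barrier it reaches an F
layer with $|\beta|^2\gtrsim\epsilon^{-2n-1}$. Applying
Eq.~(\ref{eq:block}) to each window, we find
\begin{equation}
g_{AP}\lesssim\epsilon_*^{2n+1}.
\label{eq:up}
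\end{equation}

Since $g_P\le2K^2$, Eq.~(\ref{eq:holder}) gives
$g_P^{2n+1}\lesssim g_{AP}$. Both (\ref{eq:low}) and (\ref{eq:up}) are
therefore two-sided, which proves our second result. \emph{Under conditions
(i) and (ii), as $b\to\infty$,}
\begin{equation}
\boxed{RA\asymp e^{q_*b},\qquad
\mathrm{TMR}\asymp e^{2nq_*b}\asymp(RA)^{2n}.}
\label{eq:opt}
\end{equation}
The exponent in Eq.~(\ref{eq:bound}) is thus optimal for every $n$. No level
has to be tuned to the Fermi energy, because the integration over $\kappa$
passes through the resonance.

For $n=1$ the structure is a triple barrier with thicknesses in the ratio
$1:2:1$, and the prefactors can be found exactly. Near a level put
$x=f/\epsilon$, and let $\bar f$ be the value of $f$ for the opposite spin.
As $b\to\infty$ at fixed $x$,
\[
W_P\to\begin{pmatrix}x^2-1&-\eta x\\ \eta x&-1\end{pmatrix},\qquad
\epsilon W_{AP}\to\bar f\begin{pmatrix}x&-\eta\\0&0\end{pmatrix}.
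\]
The other AP spin channel is the mirror image of this one and has the same
transmission. With $y=x-\eta c$, Eq.~(\ref{eq:T}) gives
\[
T_P\to\frac{4s^2}{(y^2-c^2)^2+4s^2},\qquad
\frac{T_{AP}}{\epsilon^2}\to\frac{4s^2}{\bar f^2(y^2+s^2)} .
\]
The integrals over $y$ are $2\pi s/(1+s^2)$ and $4\pi s/\bar f^2$. Throughout
the window $|x|\asymp|E-E_l|/\epsilon_l$, and Eq.~(\ref{eq:T}) gives
$T_P\lesssim(1+x^4)^{-1}$ and $T_{AP}\lesssim\epsilon_l^2(1+x^2)^{-1}$. The
limit may therefore be taken under the integral. With
$\tau_l=\epsilon_l/|f_l'|$, the conductances are
\begin{equation}
g_P\simeq\sum_l\frac{2\pi s_l\tau_l}{1+s_l^2},\qquad
g_{AP}\simeq\sum_l\frac{8\pi s_l\tau_l\epsilon_l^2}{\bar f_l^2},
\label{eq:exact}
\end{equation}
with relative errors that vanish as $b\to\infty$. The highest level
dominates, and
\begin{equation}
\mathrm{TMR}\simeq\frac{\bar f_*^2}{4(1+s_*^2)}\,e^{2q_*b}.
\label{eq:TMR}
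\end{equation}

As an illustration we evaluate these leading-order formulas with the band
parameters of Ref.~\cite{Ryzhanova}: $k_{1F}=1.1$, $k_{2F}=0.6$, $k_F=1$ and
$q_0=0.7$, all in \AA$^{-1}$. For $a=4$~\AA\ the two upper levels, with
lengths in \AA, are
\begin{center}
\begin{tabular}{lccccc}
\hline
spin&$E_l$&$q_l$&$s_l$&$|f_l'|$&$|\bar f_l|$\\
\hline
majority&$-0.040$&0.728&0.957&3.37&0.441\\
minority&$-0.111$&0.775&0.981&7.24&0.229\\
\hline
\end{tabular}
\end{center}
A third level, at $E=-0.89$, is negligible. The choice $b=15$~\AA\ uses the
same 30~\AA\ of insulator as Ref.~\cite{Ryzhanova}. Equation
(\ref{eq:exact}) then gives $g_P\approx2.1\times10^{-5}$~\AA$^{-2}$ and
$g_{AP}\approx2.6\times10^{-13}$~\AA$^{-2}$, that is,
\[
\mathrm{TMR}\approx8\times10^{9}\,\%,\qquad
RA\approx160\ \Omega\,\mu\mathrm{m}^2 .
\]
For $b=8$~\AA\ it gives $2\times10^5$\% at
$0.9\ \Omega\,\mu\mathrm{m}^2$. References
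\cite{Sharma,Chakraborti,Lanzillo} use other band structures, so their
numbers are not directly comparable with these.

The constant $r_0$ is not claimed to be optimal. In this example
$RA/\sqrt{\mathrm{TMR}}$ is about $3\times10^3r_0$. For a single thin free
layer, however, $r_0$ is correct to within a factor of 14. To see this, take
$k_F=k_{1F}=q_0=K$, and place each F layer at the centre of a nonmagnetic
well of total width $L$ just above $\pi/2K$. Any mirror-symmetric well has a
matrix of the form (\ref{eq:M}), so Eq.~(\ref{eq:exact}) still applies. For
small $a$ each spin has one level, just below zero, with $s\simeq1$. To first
order in $a$ the two levels are split by
\[
\delta=\frac{2a\Delta}{L+2/q}\simeq\frac{4Ka\Delta}{\pi+4},
\]
and $|\bar f|\simeq|f'|\delta$. Taking the limits $b\to\infty$, $a\to0$ and
$L\to\pi/2K$ in this order, we get
$g_P\sqrt{\mathrm{TMR}}\simeq\pi\delta/\sqrt8>\Lambda/14$.

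Finally we consider thickness fluctuations, which smear the resonances of
double barriers \cite{Chshiev,Ryzhanova}. Let the junction consist of wide
terraces that conduct in parallel, so that $g$ is an average over the area.
On each terrace, every F thickness belongs to a fixed finite set, as it does
for monolayer steps. Every barrier may also differ from its nominal thickness
by a bounded amount. Assume (i) and (ii) for the levels of all the allowed F
thicknesses taken together. Assume also that, on a fixed nonzero fraction of
the area, all $2n$ F layers have the thickness that produces $E_*$. This is
automatic if the layers fluctuate independently.

Then Eq.~(\ref{eq:opt}) remains true. The barrier fluctuations only insert
diagonal matrices, bounded together with their inverses, into $W$. The
matched terraces give Eq.~(\ref{eq:low}). The proof of Eq.~(\ref{eq:up}) did
not use equality of the F thicknesses, so it holds on every terrace. Equation
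(\ref{eq:holder}) survives the averaging by H\"older's inequality. Such
roughness therefore changes the prefactor but not the exponent.

All these results assume coherent transport that conserves spin and $\kappa$.
Short-range disorder, inelastic scattering and the symmetry filtering of
multi-band systems lie outside the model. In the two examples above the
resonance scale $\tau_*$ corresponds to about 0.02~meV and 3~meV. We expect
additional level broadening of this size to cut off the growth in
Eq.~(\ref{eq:opt}), so the thinner, low-resistance structure is the more
realistic one for an experiment.

\end{document}
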